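\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\rd}{\partial}

\title{Hilbert-Type Theorems\\ for Egorov Nets in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two non-immersion theorems are proved for the complete hyperbolic space
$\HH^n$, $n\ge2$. First, $\HH^n$ has no isometric immersion with flat
normal bundle into a space form of larger curvature whose lines of
curvature form an Egorov net. The codimension is arbitrary, and no growth
condition is imposed. Every ball of $\HH^n$ does have such an immersion
into $\RR^{2n}$. Second, if a Lagrangian isometric immersion of $\HH^n$
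into the complex hyperbolic space $\CC\HH^n(-4)$ has no relative nullity,
then its least principal curvature is $O(e^{-d})$ along a divergent
sequence, where $d$ is the distance from a base point. This rate is sharp.
Both proofs study the end points of the trajectories of the unit vector
field of an Egorov net. The general Hilbert problems for flat normal
bundles and for Lagrangian submanifolds of $\CC^n$ are not settled here.
\end{abstract}

\section{Introduction}

Hilbert's theorem \cite{Hilbert} states that the complete hyperbolic plane
has no smooth isometric immersion into $\RR^3$. Its higher dimensional
analogues lead to global questions on orthogonal curvilinear coordinates.
Cartan \cite{Cartan} showed that a local isometric immersion of $\HH^n$
needs the ambient dimension $2n-1$, and that the normal bundle is flat in
that dimension. Moore \cite{Moore72} showed that a global immersion into
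$\RR^{2n-1}$ would carry global coordinates along its lines of curvature,
and conjectured that none exists. Brander \cite{Brander} singled out two
further problems of the same nature:

\medskip
\noindent{\bf Problem I.} Is there an isometric immersion of $\HH^n$ with
flat normal bundle into a Euclidean space of any dimension?

\medskip
\noindent{\bf Problem II.} Is there a Lagrangian isometric immersion of
$\HH^n$ into $\CC^n$?

\medskip
The obstructions known to us for Problem~I rely on topology or on growth.
Nikolayevsky \cite{Nik}, extending results of Xavier \cite{Xavier} and
Pedit \cite{Pedit}, excluded complete hyperbolic manifolds with a
nontrivial fundamental group. For $\HH^n$ itself, Bolotov \cite{Bolotov}
excluded immersions with bounded mean curvature. Dajczer, Onti and Vlachos
\cite{DOV} proved that the second fundamental form has to grow
exponentially. A proof of Moore's conjecture has been announced in
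\cite{Moore25}; it concerns the minimal codimension and is not used here.
If the condition on the normal bundle is dropped, $\HH^n$ can be immersed
into $\RR^{2n}$, as shown by Guimar\~aes \cite{Guimaraes}.

We do not solve either problem in full. We treat two cases governed by
Egorov nets, namely, orthogonal nets with symmetric rotation coefficients.

\medskip
\noindent{\bf Case I.} We answer Problem~I in the negative for immersions
whose lines of curvature form an Egorov net (Theorem~\ref{thm:flat}). This
holds for all $n\ge2$ and all codimensions, however fast the second
fundamental form grows. The obstruction is global, because every ball of
$\HH^n$ has an immersion of this kind (Theorem~\ref{thm:balls}).

\medskip
\noindent{\bf Case II.} We consider the borderline version of Problem~II,
in which $\CC^n$ is replaced by the complex hyperbolic space of holomorphic
sectional curvature $-4$. Chen, Dillen, Verstraelen and Vrancken
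\cite{CDVV} described these immersions locally. Complete ones exist, even
without relative nullity. We show that the least principal curvature cannot
stay away from zero, and we determine the sharp rate at which it has to
decay (Theorem~\ref{thm:lag}).

\medskip
As in \cite{DOV,Moore72,Nik}, we play commuting flows against the geometry
of $\HH^n$. The additional ingredient is a property of Egorov nets: the
sum of the coordinate vector fields has quasi-geodesic trajectories.

Section~\ref{sec:frames} introduces Egorov frames.
Section~\ref{sec:traj} constructs the end points of the trajectories.
Section~\ref{sec:const} gives two conditions under which these end points
are constant, and derives two intrinsic non-existence theorems.
Section~\ref{sec:imm} applies the results to isometric immersions.
Throughout the paper, $n\ge2$, the curvature of $\HH^n$ is $-1$, and all
maps are smooth.

\section{Egorov frames}\label{sec:frames}

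\subsection{Rotation coefficients and unit vector field}

Let $E_1,\dots,E_n$ be commuting, pairwise orthogonal and nowhere vanishing
vector fields on $\HH^n$. They are locally the coordinate fields
$\rd_i=\rd/\rd x_i$ of a system in which the metric is
$\sum_i h_i^2dx_i^2$. Put
\[
  h_i=|E_i|,\qquad X_i=\frac{E_i}{h_i},\qquad
  \beta_{ij}=\frac{\rd_ih_j}{h_i}\quad(i\ne j).
\]
The Levi-Civita connection is given by the classical formulas \cite{Darboux}
\begin{equation}\label{LC}
  \nabla_{E_j}X_i=\beta_{ij}X_j\quad(j\ne i),\qquad
  \nabla_{E_i}X_i=-\sum_{j\ne i}\beta_{ji}X_j .
\end{equation}

We call $E_1,\dots,E_n$ an \emph{Egorov frame} if $\beta_{ij}=\beta_{ji}$.
This amounts to the closedness of the $1$-form $\sum_ih_i^2dx_i$, which is
dual to
\[
  U=E_1+\dots+E_n .
\]
As in the theory of Frobenius manifolds \cite{Dubrovin}, $U$ is called the
\emph{unit vector field}. The name refers to the product
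$E_i\cdot E_j=\delta_{ij}E_i$, and not to the length of $U$. A system of
$n$ line fields is an \emph{Egorov net} if it is spanned by a globally
defined Egorov frame. Note that $-E_1,\dots,-E_n$ is an Egorov frame
whenever $E_1,\dots,E_n$ is.

Summing the equations \eqref{LC} gives
$\nabla_UX_i=\sum_{j\ne i}(\beta_{ij}-\beta_{ji})X_j$. An Egorov frame
therefore satisfies
\begin{equation}\label{parallel}
  \nabla_UX_i=0,\qquad U=\sum_{i=1}^nh_iX_i,\qquad h_i>0 .
\end{equation}

\subsection{Example: a tilted half-space}\label{sec:half}

Let $c_1,\dots,c_n$ be positive numbers with $\sum_ic_i^2=1$. Realize
$\HH^n$ as
\begin{equation}\label{half}
  \{x\in\RR^n: y>0\},\qquad y=\sum_{i=1}^nc_ix_i,\qquad
  ds^2=\frac{dx_1^2+\dots+dx_n^2}{y^2}.
\end{equation}
The fields $E_i=c_i\,\rd/\rd x_i$ form an Egorov frame, because $U$ is dual
to $dy/y^2$. Their lengths are $h_i=c_i/y$. If $o$ is a point with $y=1$,
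then
\begin{equation}\label{half-growth}
  h_i(q)\le|U(q)|=\frac1{y(q)}\le e^{d(o,q)} .
\end{equation}

\section{Trajectories of the unit vector field}\label{sec:traj}

\subsection{Curves with velocity in a parallel orthant}

We use the hyperboloid model
$\HH^n\subset\{Z\in\RR^{n,1}:\langle Z,Z\rangle=-1\}$ for calculations, and
the Poincar\'e ball for statements on the ideal boundary. Let
$\Pi(\rho)=2\arctan e^{-\rho}$ denote the angle of parallelism.

\begin{lemma}\label{lem:curve}
Let $\gamma\colon\RR\to\HH^n$ be a curve of unit speed. Suppose that
$\gamma'=\sum_ia_iX_i$, where $X_1,\dots,X_n$ is a parallel orthonormal
frame along $\gamma$ and $a_i\ge0$. Then the following hold.
\begin{itemize}
\item[\rm(i)] The distance $\rho(s)=d(\gamma(0),\gamma(s))$ is
non-decreasing for $s\ge0$, and $\rho(s)\ge s/\sqrt n$.
\item[\rm(ii)] The limits $\gamma(\pm\infty)$ exist on the ideal boundary.
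In the Poincar\'e ball centered at $\gamma(0)$,
\[
  |\gamma(+\infty)-\gamma(s)|\le4e^{-\rho(s)}\qquad(s>0).
\]
\item[\rm(iii)] The two limits are distinct, and $\gamma$ lies within
distance $\log(1+\sqrt2)$ of the geodesic that joins them.
\end{itemize}
\end{lemma}

\begin{proof}
As vectors of $\RR^{n,1}$, the parallel fields satisfy $X_i'=a_i\gamma$.
Fix $s_0$, and put
\[
  P=\gamma(s_0),\qquad g_0=-\langle\gamma,P\rangle,\qquad
  g_i=-\langle X_i,P\rangle .
\]
Then $g_0=\cosh d(P,\gamma)$, and
\[
  g_0'=\sum_ia_ig_i,\qquad g_i'=a_ig_0,\qquad g_i(s_0)=0,\qquad
  g_0^2=1+\sum_ig_i^2 .
\]
Hence $g_i\ge0$ for $s\ge s_0$, and $g_i\le0$ for $s\le s_0$. In
particular, $g_0$ is non-decreasing for $s\ge s_0$. Since
$\sum_ia_i\ge1$, the sum $G=\sum_ig_i$ satisfies
\[
  G'\ge g_0\ge\sqrt{1+G^2/n}.
\]
For $s\ge s_0$ this gives
\[
  \sinh d(P,\gamma(s))\ge\frac{G(s)}{\sqrt n}
  \ge\sinh\frac{s-s_0}{\sqrt n}.
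\]
Thus (i) holds, and $\gamma$ is injective.

The gradient of $\cosh d(P,\cdot)$ at $\gamma(s)$ is $\sum_ig_iX_i$.
Consequently, the direction from $\gamma(s)$ to an earlier point of the
curve has non-positive components, and the direction to a later point has
non-negative components. Therefore
\begin{equation}\label{obtuse}
  \angle_{\gamma(s)}\bigl(\gamma(s_1),\gamma(s_2)\bigr)\ge\frac\pi2
  \qquad\text{for}\quad s_1<s<s_2 .
\end{equation}

Take $s_1=0$. By \eqref{obtuse}, the angle at $\gamma(0)$ between
$\gamma(s)$ and $\gamma(s_2)$ is at most
$\Pi(\rho(s))\le2e^{-\rho(s)}$. Since $\rho(s)\to\infty$, the limit
$\gamma(+\infty)$ exists. In the ball centered at $\gamma(0)$ we also have
$1-|\gamma(s)|=1-\tanh(\rho(s)/2)\le2e^{-\rho(s)}$. These two bounds give
the estimate in (ii). The limit $\gamma(-\infty)$ is obtained by reversing
the curve and the frame.

Finally, let $s_1\to-\infty$ and $s_2\to+\infty$ in \eqref{obtuse}. The two
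ideal points are seen from $\gamma(s)$ under an angle of at least $\pi/2$,
so they are distinct. This angle equals $2\Pi(r)$, where $r$ is the
distance from $\gamma(s)$ to the geodesic joining them. Hence
$e^{-r}\ge\tan(\pi/8)=\sqrt2-1$, which proves (iii).
\end{proof}

\begin{remark}
In Euclidean space, \eqref{obtuse} is the familiar property of curves with
increasing chords \cite{LM}.
\end{remark}

\subsection{End point maps}

Suppose that $\HH^n$ carries an Egorov frame. The field $U/|U|$ is
complete, and Lemma~\ref{lem:curve} applies to its trajectories by
\eqref{parallel}. Let $\eta_+(p)$ and $\eta_-(p)$ be the forward and
backward end points of the trajectory through $p$. These trajectories are
reparametrizations of the maximal integral curves of $U$. Reversing the
frame interchanges $\eta_+$ and $\eta_-$.

\begin{lemma}\label{lem:finite}
There is no dense subset of $\HH^n$ on which $\eta_+$ and $\eta_-$ both
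take only finitely many values.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curve}(iii), such a set would lie in a finite union of
closed tubes of radius $\log(1+\sqrt2)$ around geodesics. This union is
closed, so it would be all of $\HH^n$. However, it accumulates at only
finitely many ideal points.
\end{proof}

\section{Constancy of end points}\label{sec:const}

In this section an Egorov frame on $\HH^n$ is fixed. We write $\Phi_t$ for
the local flow of $U$. It preserves each $E_i$.

\subsection{Completeness of the flow}

Two solutions of the linear system $\rd_jg_i=\beta_{ij}g_j$ with symmetric
coefficients define a closed $1$-form \cite{Darboux,Dubrovin}. We apply
this classical fact to the solutions attached to ideal points.

Represent an ideal point by a future null vector $\zeta\in\RR^{n,1}$, and
define the functions
\[
  g_0=-\langle Z,\zeta\rangle>0,\qquad g_i=-\langle X_i,\zeta\rangle
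\]
on $\HH^n$. Then $\log g_0$ is a Busemann function of $\zeta$, and
$\sum_ig_i^2=g_0^2$. For $j\ne i$, the derivative of $X_i$ along $E_j$ in
$\RR^{n,1}$ has no component along $Z$. Hence \eqref{LC} gives
$\rd_jg_i=\beta_{ij}g_j$, and
\[
  \rd_j(g_i^2)=2\beta_{ij}g_ig_j=\rd_i(g_j^2).
\]
Since $\HH^n$ is simply connected, there is a function $\Omega$ with
\begin{equation}\label{Omega}
  E_i\Omega=g_i^2\ge0,\qquad U\Omega=g_0^2 .
\end{equation}

\begin{lemma}\label{lem:complete}
If $\Phi_t$ is defined on all of $\HH^n$ for all $t\ge0$, then $\eta_+$ is
constant.
\end{lemma}

\begin{proof}
Fix $p$, and let $\zeta$ represent $\eta_+(p)$. As $t\to\infty$, the point
$\Phi_tp$ tends to $\zeta$. By Lemma~\ref{lem:curve}(iii), it stays within
bounded distance of a geodesic ending at $\zeta$. Thus
$g_0(\Phi_tp)\to0$, and \eqref{Omega} gives
\[
  \Omega(\Phi_tp)=o(t).
\]

Choose a small closed coordinate cube $[-\delta,\delta]^n$ centered at $p$.
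Its lowest and highest vertices are $\Phi_{-\delta}p$ and $\Phi_\delta p$.
Let $p'$ be a point of the cube. The segments from $\Phi_{-\delta}p$ to
$p'$ and from $p'$ to $\Phi_\delta p$ have velocities that are non-negative
combinations of the $E_i$. The same holds for their images under $\Phi_t$.
By \eqref{Omega},
\[
  \Omega(\Phi_{t-\delta}p)\le\Omega(\Phi_tp')\le\Omega(\Phi_{t+\delta}p),
\]
so that $\Omega(\Phi_tp')=o(t)$ as well.

If $\eta_+(p')$ were different from $\eta_+(p)$, then $g_0(\Phi_tp')$ would
tend to infinity, and so would $\Omega(\Phi_tp')/t$. Hence
$\eta_+(p')=\eta_+(p)$. The map $\eta_+$ is thus locally constant.
\end{proof}

Applying this lemma to the frame and to its reverse, and using
Lemma~\ref{lem:finite}, we arrive at the first intrinsic result.

\begin{theorem}\label{thm:incomplete}
The unit vector field of an Egorov frame on $\HH^n$ is never complete. In
particular, no metric of the form $\sum_i(\rd_i\phi)\,dx_i^2$ on the whole
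coordinate space $\RR^n$ is complete and of curvature $-1$.
\end{theorem}

\subsection{Growth of Lam\'e coefficients}

\begin{theorem}\label{thm:growth}
Every Egorov frame on $\HH^n$ satisfies
\[
  \limsup_{d(o,q)\to\infty}\ e^{-d(o,q)}\max_ih_i(q)>0 ,
\]
where $o$ is an arbitrary base point.
\end{theorem}

\begin{proof}
Suppose that the upper limit is zero. This assumption does not depend on
$o$. Fix a point $p$ and an index $i$. Let $\Psi_\delta$ be the local flow
of $E_i$, and put
\[
  M(r)=\max\{h_i(q):d(p,q)\le r\}=o(e^r).
\]
We work in the Poincar\'e ball centered at $p$. The letter $C$ denotes
absolute constants.

Let $r\ge3$ and $|\delta|\le1/M(r+1)$. Let $q=\Phi_Tp$ be the first point
of the forward trajectory at distance $r$ from $p$. For every $t\in[0,T]$,
the integral curve of $E_i$ starting at $\Phi_tp$ exists up to time
$\delta$ and has length at most $1$. Since $[U,E_i]=0$, the curve
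$t\mapsto\Psi_\delta\Phi_tp$ is an integral curve of $U$. Therefore
$q'=\Psi_\delta q$ lies on the forward trajectory of $p'=\Psi_\delta p$,
and
\[
  d(p,p')\le1,\qquad d(q,q')\le1,\qquad d(p',q')\ge r-2 .
\]

We now have three estimates in the Euclidean norm of the ball:
\[
  |\eta_+(p)-q|\le4e^{-r},\qquad |q-q'|\le Ce^{-r},\qquad
  |\eta_+(p')-q'|\le Ce^{-r}.
\]
The first is Lemma~\ref{lem:curve}(ii). The second follows from
$d(p,q)=r$ and $d(q,q')\le1$. The third is Lemma~\ref{lem:curve}(ii) in the
ball centered at $p'$. Indeed, since $d(p,p')\le1$, the change of center is
uniformly bi-Lipschitz on the closed ball. Consequently,
\begin{equation}\label{holder}
  |\eta_+(\Psi_\delta p)-\eta_+(p)|\le Ce^{-r}
  \qquad\text{if}\quad |\delta|\le\frac1{M(r+1)} .
\end{equation}

Given $\varepsilon>0$ and $\delta\ne0$, define $r$ by
$e^{-r}=\varepsilon|\delta|$. If $|\delta|$ is small enough, then $r\ge3$
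and $M(r+1)\le\varepsilon e^r=1/|\delta|$. By \eqref{holder},
\[
  |\eta_+(\Psi_\delta p)-\eta_+(p)|\le C\varepsilon|\delta| .
\]
Thus the derivative of $\eta_+$ along $E_i$ exists at $p$ and vanishes.
This holds for all $p$ and $i$. Hence $\eta_+$ is constant on every
coordinate line, and therefore on $\HH^n$. The same applies to $\eta_-$,
in contradiction to Lemma~\ref{lem:finite}.
\end{proof}

\begin{remark}
By \eqref{half-growth}, the upper limit can be finite. The rate $e^{d}$ in
Theorem~\ref{thm:growth} is therefore optimal.
\end{remark}

\section{Isometric immersions}\label{sec:imm}

\subsection{Non-existence in Case~I}

Let $f$ be an isometric immersion of $\HH^n$ with flat normal bundle into a
space form of curvature $\tilde c>-1$, and put $k=1+\tilde c>0$. The shape
operators commute. Hence the second fundamental form can be written at each
point as
\[
  \alpha(X_i,X_j)=\delta_{ij}\nu_i
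\]
in an orthonormal frame. The Gauss equation reads
\begin{equation}\label{gauss}
  \langle\nu_i,\nu_j\rangle=-k\qquad(i\ne j).
\end{equation}
Thus the vectors $(\nu_i,\sqrt k)$ are pairwise orthogonal, and the $\nu_i$
are affinely independent. In particular, they are distinct. The $X_i$ can
therefore be chosen smoothly, and also globally because $\HH^n$ is simply
connected. Their integral curves are the lines of curvature.

The next lemma is known \cite{DOV,Moore72,Nik}. We include its short proof.

\begin{lemma}\label{lem:moore}
There is a diffeomorphism $(u_1,\dots,u_n)\colon\HH^n\to\RR^n$ such that
$\rd/\rd u_i=v_iX_i$ with $0<v_i\le k^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\Gamma_{ij}=\langle\nabla_{X_i}X_i,X_j\rangle$. For distinct indices,
the Codazzi equations read
\[
  \nabla^\perp_{X_j}\nu_i=\Gamma_{ij}(\nu_i-\nu_j),\qquad
  \langle\nabla_{X_l}X_j,X_i\rangle(\nu_j-\nu_i)
  =\langle\nabla_{X_j}X_l,X_i\rangle(\nu_l-\nu_i).
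\]
By affine independence, both coefficients in the second equation vanish.
Hence
\[
  [X_i,X_j]=-\Gamma_{ij}X_i+\Gamma_{ji}X_j .
\]
Put $v_i=(|\nu_i|^2+k)^{-1/2}$. The first Codazzi equation and
\eqref{gauss} give $X_j\log v_i=-\Gamma_{ij}$, so that
$[v_iX_i,v_jX_j]=0$. These fields are bounded, hence complete. They
generate an action of $\RR^n$ whose orbits are open. The orbit map
$\RR^n\to\HH^n$ is therefore a covering, and thus a diffeomorphism.
\end{proof}

\begin{theorem}\label{thm:flat}
There is no isometric immersion of $\HH^n$ with flat normal bundle into a
space form of curvature $\tilde c>-1$, of any dimension, whose lines of
curvature form an Egorov net.
\end{theorem}

\begin{proof}
Suppose that $E_i=\xi_i\,\rd/\rd u_i$ is an Egorov frame. Since the $E_i$
commute, $\xi_i$ depends on $u_i$ only. The function $x_i=\int du_i/\xi_i$
maps $\RR$ diffeomorphically onto an interval $(a_i,b_i)$, which may be
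unbounded. Thus $\HH^n$ is identified with the box $\prod_i(a_i,b_i)$, and
\[
  \Phi_t(x)=(x_1+t,\dots,x_n+t).
\]
We claim that $\eta_+$ takes at most $n$ values on an open dense set.

If all $b_i$ are infinite, this follows from Lemma~\ref{lem:complete}.
Otherwise, for each $i$ with $b_i<\infty$, put
\[
  W_i=\{x:\ b_i-x_i<b_j-x_j\ \text{ for all }j\ne i\}.
\]
The union of these sets is open and dense.

Consider the forward trajectories of two points of $W_i$. Along both of
them $x_i$ increases to $b_i$, while the other coordinates stay in a
compact subset of $\prod_{j\ne i}(a_j,b_j)$. Hence the coordinates $u_j$,
$j\ne i$, are bounded along both trajectories. Compare two points, one on
each trajectory, with the same value of $x_i$. They have the same value of
$u_i$. By Lemma~\ref{lem:moore}, their distance is at most
\[
  k^{-1/2}\sum_{j\ne i}|u_j-u_j'| ,
\]
which remains bounded as $x_i\to b_i$. The two trajectories therefore have
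the same end point. Thus $\eta_+$ is constant on $W_i$, and the claim
follows.

The same claim holds for $\eta_-$. On the intersection of the two open
dense sets we obtain a contradiction to Lemma~\ref{lem:finite}.
\end{proof}

\begin{remark}
The functions $\xi_i$ are not assumed to be bounded. The Egorov coordinates
$x_i$ may differ from the coordinates of Lemma~\ref{lem:moore} by arbitrary
reparametrizations. This is why the proof uses Lemma~\ref{lem:complete}
rather than Theorem~\ref{thm:growth}.
\end{remark}

\subsection{Existence on balls in Case~I}

\begin{theorem}\label{thm:balls}
Every ball of $\HH^n$ has an isometric immersion into $\RR^{2n}$ with flat
normal bundle whose lines of curvature form an Egorov net.
\end{theorem}

\begin{proof}
Use the model \eqref{half}. For $x_j>c_j/4$, consider the involute of a
circle
\[
  \gamma_j(x_j)=\frac{c_j}2(1-\mathrm i\theta_j)e^{\mathrm i\theta_j}\in\CC,
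  \qquad\theta_j=\sqrt{4x_j/c_j-1}.
\]
It satisfies $|\gamma_j'|=1$ and $|\gamma_j|^2=c_jx_j$. The product
$F=(\gamma_1,\dots,\gamma_n)$ thus induces the metric $\sum_jdx_j^2$, and
$|F|^2=y$. All its shape operators are diagonal in the coordinates $x_j$.

Now put $f=F/|F|^2$. An inversion changes each shape operator by a scalar
factor and a multiple of the identity. Hence $f$ has flat normal bundle,
and the coordinate lines are its lines of curvature. The induced metric is
$\sum_jdx_j^2/y^2$. By Section~\ref{sec:half}, the net is an Egorov net.

It remains to fit a ball of radius $r$ into the region
$\{x_j>c_j/4\text{ for all }j\}$. Choose the center with $y=e^r$ and
$x_j=e^{2r}+1$ for $j\ge2$. On the ball we have $y\ge1$, and the Euclidean
distance from the center is less than $e^{2r}$. Thus
\[
  1\le x_j\le2e^{2r}+1\qquad(j\ge2).
\]
If $c_2,\dots,c_n$ are small enough, then also
$c_1x_1=y-\sum_{j\ge2}c_jx_j\ge1/2$. The ball then lies in the required
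region.
\end{proof}

\subsection{Sharp decay in Case~II}

Let $f\colon\HH^n\to\CC\HH^n(-4)$ be a Lagrangian isometric immersion. Put
$\sigma(X,Y)=-J\alpha(X,Y)$, where $J$ is the complex structure. The
fundamental equations amount to three conditions:
\begin{itemize}
\item[(a)] $\langle\sigma(X,Y),W\rangle$ is totally symmetric;
\item[(b)] $(\nabla_X\sigma)(Y,W)$ is totally symmetric;
\item[(c)] the operators $\sigma(X,\cdot)$ commute with each other.
\end{itemize}
Conversely, the existence theorem for Lagrangian immersions (see
\cite{CDVV}) states that every tensor $\sigma$ on $\HH^n$ with these
properties comes from such an immersion.

By (a) and (c), each tangent space has an orthonormal basis in which
\[
  \sigma(X_i,X_j)=\delta_{ij}\kappa_iX_i,\qquad\kappa_i\ge0 .
\]
We call the $\kappa_i$ the principal curvatures, and put
$\kappa_{\min}=\min_i\kappa_i$. The immersion has no relative nullity
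exactly when $\kappa_{\min}>0$ everywhere.

The following lemma restates, in terms of frames, the local description
given in \cite{CDVV}.

\begin{lemma}\label{lem:lag}
If $f$ has no relative nullity, the fields $E_i=X_i/\kappa_i$ form an
Egorov frame on $\HH^n$. Every Egorov frame arises in this way.
\end{lemma}

\begin{proof}
The $E_i$ are the primitive idempotents of the product $\sigma$. At an
idempotent $E$, the linearization of $\sigma(E,E)-E$ has eigenvalues
$\pm1$. Hence the $E_i$ are locally smooth. They can be labeled globally
because $\HH^n$ is simply connected.

Write $\nabla_{E_j}E_i=\sum_l\Gamma_{ji}^lE_l$. For $j\ne i$,
\[
  (\nabla_{E_j}\sigma)(E_i,E_i)=\nabla_{E_j}E_i-2\Gamma_{ji}^iE_i,\qquad
  (\nabla_{E_i}\sigma)(E_j,E_i)=-\Gamma_{ij}^iE_i-\Gamma_{ii}^jE_j .
\]
These two expressions agree if and only if
\begin{equation}\label{codazzi}
  \Gamma_{ji}^l=0\quad(l\ne i,j),\qquad
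  \Gamma_{ji}^i=\Gamma_{ij}^i,\qquad
  \Gamma_{ji}^j=-\Gamma_{ii}^j .
\end{equation}
The first two conditions imply $[E_i,E_j]=0$. In the resulting orthogonal
coordinates,
\[
  \Gamma_{ji}^j=\frac{h_i}{h_j}\beta_{ij},\qquad
  \Gamma_{ii}^j=-\frac{h_i}{h_j}\beta_{ji}.
\]
The third condition is therefore $\beta_{ij}=\beta_{ji}$.

Conversely, given an Egorov frame, define
$\sigma(E_i,E_j)=\delta_{ij}E_i$. Conditions (a) and (c) are immediate.
The equations \eqref{codazzi} hold, and the first of them shows that
$(\nabla_{E_l}\sigma)(E_i,E_j)=0$ for three distinct indices. This proves
(b).
\end{proof}

\begin{theorem}\label{thm:lag}
Every Lagrangian isometric immersion $\HH^n\to\CC\HH^n(-4)$ without
relative nullity satisfies
\[
  \liminf_{d(o,q)\to\infty}\ e^{d(o,q)}\kappa_{\min}(q)<\infty .
\]
There is such an immersion with $\kappa_{\min}(q)\ge e^{-d(o,q)}$ at every
point. In particular, $\inf\kappa_{\min}=0$ for every Lagrangian isometric
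immersion of $\HH^n$ into $\CC\HH^n(-4)$.
\end{theorem}

\begin{proof}
The Egorov frame of Lemma~\ref{lem:lag} has $\max_ih_i=1/\kappa_{\min}$.
The first assertion is thus Theorem~\ref{thm:growth}. For the second, apply
the converse part of Lemma~\ref{lem:lag} to the frame of
Section~\ref{sec:half}, and use \eqref{half-growth}. The last assertion
follows from the first, unless $\kappa_{\min}$ already vanishes somewhere.
\end{proof}

\section{Conclusion}

The trajectories of the unit vector field of an Egorov frame on $\HH^n$
stay uniformly close to geodesics. Since they fill the space, they need
infinitely many end points. We have found three situations in which the end
points are too few:
\begin{itemize}
\item the unit vector field is complete (Theorem~\ref{thm:incomplete});
\item the Lam\'e coefficients are $o(e^d)$ (Theorem~\ref{thm:growth}),
which gives the sharp statement for Lagrangian immersions into
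$\CC\HH^n(-4)$;
\item the net consists of the lines of curvature of an immersion with flat
normal bundle into a space form of larger curvature
(Theorem~\ref{thm:flat}).
\end{itemize}

Problems~I and~II remain open in general. For an arbitrary orthogonal net,
the frame turns along $U$ at the rates $\beta_{ij}-\beta_{ji}$. We have no
control of this rotation, so Lemma~\ref{lem:curve} does not apply. For a
Lagrangian immersion into $\CC^n$, the operators $\sigma(X,\cdot)$ no
longer commute, and Lemma~\ref{lem:lag} is not available.

\end{document}
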